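\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ql}{\mathbb Q_\ell}
\newcommand{\CC}{\mathcal C}
\newcommand{\wH}{\widetilde H}

\begin{document}

\title[The M\"obius function of a projective lattice]
{The M\"obius function of a projective lattice:\\ Frobenius weights and the exponent two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The M\"obius function of a lattice with $n$ elements can be as large as
$n^{2-\varepsilon}$, and Stanley has suggested that this cannot be improved.
We prove this for the lattices that arise as the $\F_q$-points of a projective
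variety carrying a closed lattice order, as $q$ grows. If the variety has
dimension $d\ge1$, the absolute values of the M\"obius function on all
intervals add up to $O(q^{2d-1})$. The exponent does not depend on the length
of the lattice, which need not be graded or Cohen--Macaulay. The proof bounds
the weights of Frobenius on the $\ell$-adic cohomology of the intervals. The
problem for arbitrary finite lattices is not settled here.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the size of the M\"obius function of a finite
lattice. We first recall the problem and what is known about it, and then state
our results.

How large can $|\mu(\hat0,\hat1)|$ be for a lattice with $n$ elements? The
question is due to Lov\'asz and appears as an unsolved exercise in Stanley's
book \cite[Chapter 3]{St}. The lattice of subspaces of $\F_q^r$ has on the order
of $q^{\lfloor r^2/4\rfloor}$ elements, and $|\mu(\hat0,\hat1)|=q^{r(r-1)/2}$.
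So $n^{2-\varepsilon}$ is attained for every $\varepsilon>0$, and Stanley
suggests that this is best possible.

For arbitrary posets the maximum is exponential in $n$. It was determined by
Ziegler \cite{Zi}, who also gave a subexponential bound for lattices; see
Kozlov \cite{Ko} for the sum of the Betti numbers of a poset. The best general
bounds that we know of in the literature are quasi-polynomial. One gets
$n^{O(\log n)}$ by combining the crosscut theorem with Meshulam's bound
\cite{Me} on the homological dimension of a lattice. Goaoc, Matou\v sek,
Pat\'ak, Safernov\'a and Tancer \cite{GM} meet the same gap, between
$n^{2-\varepsilon}$ and a quasi-polynomial, in their study of short
inclusion--exclusion formulas.

The subspace lattices are the rational points of a union of Grassmannians, and
it is natural to look for better examples among other projective varieties. We
show that there are none. By a \emph{projective lattice} over $\F_q$ we mean a
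projective variety $L$ over $\F_q$, usually reducible, together with a closed
subvariety $<$ of $L\times L$ that is the strict order of a lattice of finite
length on $L(\overline\F_q)$. For every power $Q$ of $q$ the set $L(\F_Q)$ is a
finite sublattice. We write $\mu_Q$ for its M\"obius function. Examples are the
lattice of subalgebras of any finite-dimensional algebra and the lattice of
linear subspaces on any projective variety.

\begin{Thm}\label{A}
Let $L$ be a projective lattice of dimension $d\ge1$ over $\F_q$. There is a
constant $C$ such that for all powers $Q$ of $q$
$$
\sum_{u\le x\ \text{in}\ L(\F_Q)}|\mu_Q(u,x)|\le C\,Q^{2d-1}.
$$
\end{Thm}

Suppose that some $d$-dimensional component of $L$ is geometrically
irreducible, as is always the case after a finite extension of $\F_q$. Then
$n=|L(\F_Q)|$ has order $Q^d$ by the estimate of Lang and Weil \cite{LW}, and we
obtain the following.

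\begin{Cor}\label{B}
Under this assumption $|\mu_Q(\hat0,\hat1)|=O(n^{2-1/d})$. In particular
$|\mu_Q(\hat0,\hat1)|<n^2$ for all large $Q$.
\end{Cor}

Thus every such family has an exponent strictly less than $2$, and the subspace
lattices show that the supremum of the exponents is exactly $2$. We stress that
this falls short of the full problem. The constant $C$ depends on $L$, and an
arbitrary finite lattice is a projective lattice of dimension zero, about which
the theorem says nothing.

Theorem \ref{A} comes from a statement about cohomology. For $u<x$ the chains in
the open interval $(u,x)$ form a semi-simplicial projective variety, and
$\mu_Q(u,x)$ is the alternating trace of Frobenius on its reduced $\ell$-adic
cohomology. Let $\omega(u,x)$ be half the largest weight that occurs in this
cohomology. Put $\omega(u,x)=-\infty$ if the cohomology vanishes, and
$\omega(u,u)=0$.

\begin{Thm}\label{C}
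Let $L$ be a projective lattice of dimension $d\ge1$. For every
$\nu\in\frac12\Z$ the set $R_\nu=\{(u,x)\mid u\le x,\ \omega(u,x)=\nu\}$ is
constructible, and if it is nonempty then
$$
\dim R_\nu\le 2d-1-\nu .
$$
\end{Thm}

Order complexes of this kind were introduced in a topological setting by
Vassiliev \cite{Va}. \v Zivaljevi\'c \cite{Zv} extended to them the
complementation formula of Bj\"orner and Walker \cite{BW}, and their $\ell$-adic
theory was developed by Das and Howe \cite{DH}. We use this framework to prove a
form of Weisner's theorem for weights, which allows us to shorten an interval
from either end at a certain cost. The main new point is that the cost of a step
at one end is at most the gain, in a certain codimension, from \emph{any} step
at the other end. Hence one of the two ends always gains at least as much as it
costs. The codimension never exceeds $d$, so the total cost is bounded
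independently of the length.

The paper is organised as follows. Section 2 contains examples and the facts on
dimension that we need. In Section 3 we discuss the cohomology of intervals and
prove the form of Weisner's theorem just mentioned. Theorems \ref{A} and \ref{C}
are proved in Section 4. In the final section we show that the constant is
uniform in families defined over the integers, and give some applications.

\section{Preliminaries}

We refer to \cite{St} for posets and their M\"obius functions. An \emph{order
ideal} is a subset that is closed downwards. By Hall's theorem, for $u<x$ in a
finite poset,
\begin{equation}\label{hall}
\mu(u,x)=\sum_{i\ge-1}(-1)^i\,\#\{u<y_0<\dots<y_i<x\},
\end{equation}
where the term $i=-1$ counts the empty chain.

Throughout $k=\overline\F_q$, and varieties are not assumed to be irreducible.
If $L$ is a projective lattice then the $Q$-th power Frobenius map is an
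automorphism of the poset $L(k)$. Its fixed set $L(\F_Q)$ is therefore a
sublattice containing $\hat0$ and $\hat1$. Reversing the order of $L$ gives
again a projective lattice.

\begin{example}
(i) Let $\mathcal X$ be a nonempty closed subvariety of the disjoint union of
the Grassmannians of $\F_q^r$, and suppose that $\mathcal X(k)$ is closed under
intersection. After adding an isolated top element we get a projective lattice.
The subalgebras or ideals of an algebra, the submodules of a module, and the
subspaces on which a given system of forms vanishes are all of this kind.

(ii) The linear subspaces on a smooth cubic threefold $X$, with Fano surface of
lines $S$, give
$$
\mu_Q(\hat0,\hat1)=|X(\F_Q)|-Q\,|S(\F_Q)|-1 .
$$
In general this is not a polynomial in $Q$. The lattice $L(\F_Q)$ need not be
graded, since a rational point may lie on no rational line.

(iii) Place $m$ copies of $\mathbb P^1$ above one another, each point lying below
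all points of the later copies, and add $\hat0$ and $\hat1$. Then $d=1$ and
$|\mu_Q(\hat0,\hat1)|=Q^m$. So the lattice property is needed in Theorem
\ref{A}. Inserting one point between consecutive copies gives a lattice with
$d=1$ and $(Q+1)^m$ maximal chains. So the theorem cannot be proved by
estimating the terms of \eqref{hall} separately.
\end{example}

It is convenient to count dimensions with generic points. Fix an algebraically
closed field $K\supset k$ of infinite transcendence degree. For finite tuples
$p,p'$ of $K$-points of $k$-varieties, let $\dim(p/p')$ be the transcendence
degree of $k(p,p')$ over $k(p')$, and let $\dim(p)$ be that of $k(p)$ over $k$.
These numbers are additive in towers. The \emph{locus} of $p$ over an
algebraically closed subfield $k'$ is the smallest closed $k'$-subvariety
containing $p$. It is irreducible, and $p$ is called a \emph{generic point} of it
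over $k'$. We write $\dim_pT$ for the largest dimension of a component of $T$
through $p$. The following facts are standard.

\begin{itemize}
\item[(D1)] If $Z$ is a nonempty constructible set defined over the algebraic
closure of $k(p')$, then $\dim Z=\max\{\dim(p/p')\mid p\in Z(K)\}$.
\item[(D2)] If $T\to X$ is a dominant morphism of irreducible varieties, then
every nonempty fibre has dimension at least $\dim T-\dim X$.
\item[(D3)] Let $A$, $X$ and a closed subvariety $T\subseteq A\times X$ be
defined over $k'$, with $A$ irreducible. If $(v,x)\in T(K)$ and $v$ is generic
in $A$ over $k'$, then the fibre $T_v$ satisfies
$\dim_{(v,x)}T=\dim A+\dim_xT_v$.
\end{itemize}
For (D3), note that every component $T'$ of $T$ through $(v,x)$ dominates $A$,
so that its generic fibre has pure dimension $\dim T'-\dim A$.

By Chevalley's theorems, a condition built from constructible conditions by
means of quantifiers and dimensions of fibres is again constructible. If such a
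condition holds at all $k$-points, it holds at all $K$-points. In particular
$L(K)$ is a lattice of the same length as $L(k)$, and the graph of the join
operation is constructible. By (D1) it follows that
\begin{equation}\label{join}
\dim(y\vee a\,/\,y,a)=0\qquad\text{for all }y,a\in L(K).
\end{equation}

\section{The $\ell$-adic cohomology of intervals}

Let $\ell$ be a prime not dividing $q$. We recall what we need about weights
from Deligne \cite[1.2.2, 3.3.1]{De}. A constructible $\Ql$-sheaf on a scheme of
finite type over $\Z[1/\ell]$ is \emph{pure of weight} $w\in\Z$ if, at every
closed point with residue field $\F_Q$, the eigenvalues of Frobenius are
algebraic numbers all of whose conjugates have absolute value $Q^{w/2}$. It is
\emph{mixed} if it has a finite filtration with pure quotients. Subquotients and
extensions of mixed sheaves are mixed. Deligne's theorem says that if
$\mathcal F$ is mixed of weights $\le w$, then $R^jf_!\mathcal F$ is mixed of
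weights $\le w+j$. For a variety $D$ over a finite field it follows that
\begin{equation}\label{del}
H^*_c(D_k,\mathcal F)\ \text{has weights}\ \le w+2\dim D .
\end{equation}

A \emph{projective poset} over a base $B$ is a projective $B$-scheme $P$ with a
closed subscheme $<$ of $P\times_BP$ that induces a strict partial order of
bounded length on the geometric fibres. For $i\ge-1$ let
$f_i\colon N_i(P)\to B$ be the scheme of chains $y_0<\dots<y_i$ in the fibres,
with $N_{-1}(P)=B$. These schemes are projective over $B$, and are empty for
large $i$. The alternating sums of the face maps define
$$
\CC(P/B)=\operatorname{Tot}\bigl[\,\Ql\to Rf_{0*}\Ql\to Rf_{1*}\Ql\to\cdots\bigr],
$$
with $Rf_{i*}\Ql$ placed in degree $i$. The total complex is formed with
functorial resolutions, for instance on the pro-\'etale site \cite{BS}, as in
\cite{DH}. It has a finite filtration with quotients $Rf_{i*}\Ql[-i]$. Hence it
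commutes with base change, and its cohomology sheaves are constructible. They
are mixed if $B$ is of finite type over $\Z[1/\ell]$. When
$B=\operatorname{Spec}k$ we denote its cohomology by $\wH^*(P)$.

Let $L$ be a projective lattice over $\F_q$. The open intervals $(u,x)$ are the
fibres of a projective poset over the variety of pairs $u<x$. We write
$\wH^*(u,x)$ for their cohomology. If $u$ and $x$ are rational over $\F_Q$, then
the Grothendieck--Lefschetz trace formula for the varieties $N_i$ and
\eqref{hall} give
\begin{equation}\label{trace}
\mu_Q(u,x)=\sum_m(-1)^m\operatorname{Tr}\bigl(\operatorname{Frob}_Q,\wH^m(u,x)\bigr).
\end{equation}
The weights of $\wH^*(u,x)$ do not depend on the choice of $\F_Q$, so $\omega$
is a well defined function on pairs $u\le x$ in $L(k)$. It is unchanged when the
order is reversed. The cohomology sheaves of the family of intervals have
finitely many pure constituents, each with constructible support. Therefore
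$\omega$ takes finitely many values, and its level sets $R_\nu$ are
constructible and defined over $\F_q$. We extend $\omega$ to $L(K)$ by giving it
the value $\nu$ on $R_\nu(K)$.

The next three lemmas are algebraic forms of familiar facts about finite posets.
The second is an instance of Quillen's fibre argument \cite{Qu}. Compare the
descent criterion and the rank filtration of \cite{DH}.

\begin{Lem}\label{cone}
If a projective poset $P$ over $k$ has a least or a greatest element, then
$\wH^*(P)=0$.
\end{Lem}

\begin{proof}
Say that $a$ is least. Then $P'=\{y\mid a<y\}$ is closed, so $N_i(P)$ is the
disjoint union of the varieties $N_i(P')$ and $\{a\}\times N_{i-1}(P')$. For
each $j$ the complex $H^j(N_\bullet(P))$ is thus, up to a shift, the mapping
cone of the identity of $H^j(N_\bullet(P'))$. So the spectral sequence
$E_1^{ij}=H^j(N_i(P))\Rightarrow\wH^{i+j}(P)$ has $E_2=0$.
\end{proof}

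\begin{Lem}\label{star}
Let $u<a<x$ in $L(k)$. Then $S=\{y\in(u,x)\mid y\vee a<x\}$ is a closed order
ideal of $(u,x)$, and $\wH^*(S)=0$.
\end{Lem}

\begin{proof}
Let $A=\{z\mid a\le z<x\}$. Then $S$ is the set of elements of $(u,x)$ that lie
below or are equal to an element of $A$. So it is an order ideal, and it is
closed since it is the image of a projective variety.

For $i,j\ge-1$ let $M_{ij}\subseteq N_i(S)\times N_j(A)$ be the variety of all
$$
y_0<\dots<y_i\le z_0<\dots<z_j,
$$
the middle condition being void if $i$ or $j$ is $-1$. Let $T$ be the total
complex of the $R\Gamma(M_{ij},\Ql)$, formed with the face maps in both
directions.

For fixed $i\ge0$ the corresponding column is $R\Gamma(N_i(S),\CC)$, where $\CC$
belongs to the family of posets $\{z\in A\mid z\ge y_i\}$. Each of these has the
least element $y_i\vee a$. Hence $\CC=0$ by base change and Lemma \ref{cone}. The
column $i=-1$ computes $\wH^*(A)$, which also vanishes. So $T$ is acyclic.

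For fixed $j\ge0$ the corresponding row vanishes in the same way, because
$\{y\in S\mid y\le z_0\}$ has the greatest element $z_0$. So $T$ is
quasi-isomorphic to the row $j=-1$, which up to a shift computes $\wH^*(S)$.
\end{proof}

\begin{Lem}\label{layer}
Let $S$ be a closed order ideal in a projective poset $P$ over $k$, and suppose
that all elements of $D=P\smallsetminus S$ are maximal in $P$. Let $P_<\to D$ be
the family with fibres $\{y'\mid y'<y\}$. Then there is an exact sequence
$$
\cdots\to H^{m-1}_c\bigl(D,\CC(P_</D)\bigr)\to\wH^m(P)\to\wH^m(S)\to\cdots,
$$
which is compatible with Frobenius over any finite field of definition.
\end{Lem}

\begin{proof}
The open complement of $N_i(S)$ in $N_i(P)$ consists of the chains whose top
element lies in $D$, and so it equals $N_{i-1}(P_<)$. The fibre of the
restriction map $\CC(P)\to\CC(S)$ is the total complex of the cohomology with
compact support of these open sets. Deleting the top element of such a chain
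gives a chain in $S$. So the corresponding face map pulls back the extension by
zero of $\Ql$ to the zero sheaf, and contributes nothing. The other face maps
are those of $N_\bullet(P_<)$ over $D$. Hence the fibre is
$R\Gamma_c(D,\CC(P_</D))[-1]$.
\end{proof}

Weisner's theorem says that if $u<a\le x$ in a finite lattice, then
$\mu(u,x)=-\sum\mu(u,y)$, where the sum is over all $y$ with $u\le y<x$ and
$y\vee a=x$. Here is its counterpart for weights.

\begin{Prop}\label{weis}
Let $u<a\le x$ in $L(K)$, and suppose that $\omega(u,x)>-\infty$. Then there is
a point $y\in L(K)$ such that $u\le y<x$, $y\vee a=x$, and
$$
\omega(u,x)\le\omega(u,y)+\dim(y/u,x,a).
$$
\end{Prop}

\begin{proof}
Put $Y=\{y\mid u\le y<x,\ y\vee a=x\}$ and
$Y_\nu=\{y\in Y\mid\omega(u,y)=\nu\}$. By (D1) it is enough to prove that
\begin{equation}\label{max}
\omega(u,x)\le\max\{\nu+\dim Y_\nu\mid Y_\nu\ne\varnothing\}.
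\end{equation}
This is a constructible condition on $(u,a,x)$, so we may assume that the three
points lie in $L(k)$. We work over a finite field over which they are all
rational, and call the right hand side of \eqref{max} $M$.

Let $I=(u,x)$ and $S=I\smallsetminus Y$. If $a<x$, then $S$ is a closed order
ideal with $\wH^*(S)=0$ by Lemma \ref{star}. If $a=x$, then $S$ is empty and
$\wH^*(S)=\Ql$ has weight $0$; in this case $u\in Y_0$, so that $M\ge0$. In both
cases $\wH^*(S)$ has weights $\le2M$.

Let $I_j$ be the union of $S$ and the set of $y\in I$ for which there is a chain
$y<y_1<\dots<y_j$ in $I$. These are closed order ideals, with $I_0=I$ and
$I_j=S$ for large $j$. Every element of $D_j=I_j\smallsetminus I_{j+1}$ is
maximal in $I_j$, so Lemma \ref{layer} applies to $I_{j+1}\subseteq I_j$. The
complex on $D_j$ that occurs there has stalks $\wH^*(u,y)$. Since
$D_j\subseteq Y$, we can partition $D_j$ into locally closed pieces on each of
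which $\omega(u,\cdot)$ is constant. On a piece contained in $Y_\nu$ the
cohomology sheaves are mixed of weights $\le2\nu$, and on a piece with
$\omega=-\infty$ they vanish. By \eqref{del} the cohomology with compact support
of every piece has weights $\le2M$, and hence so has that of $D_j$. Descending
induction on $j$ now shows that $\wH^*(I)$ has weights $\le2M$.
\end{proof}

\begin{remark}
The element $a$ need not be rational over the field of definition of $u$ and
$x$. This is the reason for working with weights. The best choice of $a$ may lie
on a variety without rational points, and then Weisner's theorem for the finite
lattice cannot be applied to it. Weights are not affected by a finite extension
of the field.
\end{remark}

\section{Weights and dimensions}

We now estimate the last term in Proposition \ref{weis}. In this section all
points lie in $L(K)$.

Let $u\le x$, and let $U$ and $X$ be the loci of $u$ and $x$ over $k$. Put
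$T=\{(u',x')\in U\times X\mid u'\le x'\}$. We define the \emph{codimension} of
the pair to be
$$
c(u,x)=\dim U+\dim X-\dim_{(u,x)}T .
$$
This is a nonnegative integer, and it is unchanged when the order is reversed.
With the notation $X_{\ge u}=\{x'\in X\mid u\le x'\}$, fact (D3) gives
\begin{equation}\label{cod}
c(u,x)=\dim X-\dim_xX_{\ge u}.
\end{equation}
In particular $c(u,x)\le d$.

The following lemma is the central step. If raising the lower end of an interval
increases the codimension only a little, then there is a good element $a$ with
which to lower the upper end.

\begin{Lem}\label{pivot}
Let $u<v\le x$. Then there is a point $a$ with $u<a\le x$ and
$$
\dim(a/u)-\dim(a/u,x)\le c(v,x)-c(u,x).
$$
\end{Lem}

\begin{proof}
Let $k'$ be the algebraic closure of $k(u)$ in $K$, let $A$ be the locus of $v$
over $k'$, and let $X$ be the locus of $x$ over $k$. The condition $u<a$ is
closed and defined over $k'$, so it holds for all $a\in A$. Put
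$T=\{(a,x')\in A\times X\mid a\le x'\}$. By (D3) there is a component $T_0$ of
$T$ through $(v,x)$ of dimension $\dim A+\dim_xX_{\ge v}$.

The closure of the image of $T_0$ in $X$ is irreducible and contains $x$. By
transitivity it lies in $X_{\ge u}$, so its dimension is at most
$\dim_xX_{\ge u}$. The fibre of $T_0$ over $x$ is nonempty and is contained in
$A_{\le x}=\{a\in A\mid a\le x\}$. By (D2) and \eqref{cod},
$$
\dim A_{\le x}\ge\dim A+\dim_xX_{\ge v}-\dim_xX_{\ge u}
=\dim A-c(v,x)+c(u,x).
$$
By (D1) we may choose $a\in A_{\le x}$ with $\dim(a/u,x)=\dim A_{\le x}$. Since
$a\in A$ we have $\dim(a/u)\le\dim A$, and the inequality follows.
\end{proof}

For $u<x$ let $c'(u,x)$ be the least of the numbers
$$
c(v,x)\quad(u<v\le x)\qquad\text{and}\qquad c(u,y)\quad(u\le y<x).
$$
The next lemma is needed only to improve the exponent from $2d$ to $2d-1$.

\begin{Lem}\label{zero}
If $u<x$ and $c(u,x)=0$, then $c'(u,x)=0$.
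\end{Lem}

\begin{proof}
Let $U$ and $X$ be the loci of $u$ and $x$. If $\dim U=0$ then $c(u,u)=0$, and
we are done. Otherwise $\{u\}$ and $\{u'\in U\mid u'<u\}$ are proper closed
subsets of the irreducible variety $U_K$, so there is a point $u'\in U(K)$ with
$u'\not\le u$. Since $c(u,x)=0$ and $U\times X$ is irreducible, the relation
$\le$ holds on all of $U\times X$. Hence $v=u\vee u'$ satisfies $u<v\le x'$ for
all $x'\in X$. By \eqref{cod} we get $c(v,x)=0$.
\end{proof}

\begin{Prop}\label{main}
Let $L$ have dimension $d\ge1$. For all $u\le x$ in $L(K)$ we have
$$
\omega(u,x)+\dim(u,x)+\max\{c(u,x),1\}\le2d,
$$
where $\dim(u,x)$ is the transcendence degree of $k(u,x)$ over $k$.
\end{Prop}

\begin{proof}
We use induction on the length of $[u,x]$. If $u=x$ the first term is $0$ and
each of the other two is at most $d$.

Let $u<x$. We may assume that $\omega(u,x)>-\infty$. Write $c=c(u,x)$ and
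$c'=c'(u,x)$. All quantities in the statement are unchanged when the order is
reversed, so we may also assume that $c'=c(v,x)$ for some $v$ with $u<v\le x$.
Choose $a$ by Lemma \ref{pivot}, and then $y$ by Proposition \ref{weis}.

Since $x=y\vee a$, additivity and \eqref{join} give
\begin{align*}
\dim(u,x)+\dim(a/u,x)+\dim(y/u,x,a)&=\dim(u,x,a,y)\\
&=\dim(u,y,a)\le\dim(u,y)+\dim(a/u).
\end{align*}
By the choice of $a$ and $y$ it follows that
\begin{equation}\label{step}
\omega(u,x)+\dim(u,x)\le\omega(u,y)+\dim(u,y)+c'-c.
\end{equation}
We claim that
\begin{equation}\label{gain}
c'-c\le\max\{c(u,y),1\}-\max\{c,1\}.
\end{equation}
If $c\ge1$ this holds because $c(u,y)\ge c'$, by the definition of $c'$. If
$c=0$ then the left hand side is $0$ by Lemma \ref{zero}, and the right hand side
is nonnegative.

By \eqref{step} and \eqref{gain}, the expression in the statement is no larger
for the pair $(u,x)$ than for the pair $(u,y)$. As $[u,y]$ is shorter than
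$[u,x]$, the induction is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
We saw in Section 3 that $R_\nu$ is constructible. By Proposition \ref{main}
every point $(u,x)\in R_\nu(K)$ has $\dim(u,x)\le2d-1-\nu$. Now apply (D1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By constructibility there is a bound $b$ for the total dimension of
$\wH^*(u,x)$ that is independent of $u$ and $x$. By \eqref{trace} we have
$|\mu_Q(u,x)|\le b\,Q^{\nu}$ on $R_\nu(\F_Q)$, where we take $b\ge1$ to cover
the case $u=x$. Also $\mu_Q(u,x)=0$ if $\omega(u,x)=-\infty$. Hence
$$
\sum_{u\le x}|\mu_Q(u,x)|\le b\sum_\nu Q^\nu\,|R_\nu(\F_Q)|.
$$
There are finitely many terms, and $|R_\nu(\F_Q)|=O(Q^{2d-1-\nu})$ by Theorem
\ref{C}.
\end{proof}

\begin{example}
For the lattice of subspaces of an $r$-dimensional space we have
$d=\lfloor r^2/4\rfloor$ and $|\mu_Q(\hat0,\hat1)|=Q^{r(r-1)/2}$. The exponent
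equals $2d-1$ for $r=2$ and $r=3$, and in general it equals
$d\,(2-1/\lceil r/2\rceil)$. So the coefficient $2$ in Theorem \ref{A} cannot be
lowered.
\end{example}

\section{Lattices over the integers}

So far the characteristic has been fixed. Let now $B$ be a scheme of finite type
over $\Z$. By a \emph{family of projective lattices} we mean a projective poset
$L\to B$ whose fibres over closed points are projective lattices. For
$\beta\in B(\F_q)$ let $L_\beta$ be the fibre and $d_\beta$ its dimension.

\begin{Thm}\label{fam}
For every family $L\to B$ of projective lattices there is a constant $C$ such
that, for all prime powers $q$ and all $\beta\in B(\F_q)$ with $d_\beta\ge1$,
$$
\sum_{u\le x\ \text{in}\ L_\beta(\F_q)}|\mu(u,x)|\le C\,q^{2d_\beta-1}.
$$
\end{Thm}

\begin{proof}
Since $B$ is covered by $B[1/2]$ and $B[1/3]$, we may assume that some prime
$\ell$ is invertible on $B$. The complex $\CC$ of the family of all open
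intervals then has constructible mixed cohomology sheaves. So one bound $b$
serves for all fibres, and the sets $R_\nu$ for the various $L_\beta$ are the
fibres of finitely many constructible subsets of $L\times_BL$. In a
constructible family, the number of $\F_q$-points of a fibre of dimension $e$ is
at most $C_0q^e$, with $C_0$ depending only on the family. (This follows from
generic Noether normalisation and Noetherian induction.) The proof of Theorem
\ref{A} now applies with a uniform constant.
\end{proof}

\begin{example}
Let $B$ be the affine space of structure constants of $N$-dimensional algebras,
not necessarily associative. We find that for any such algebra over any finite
field $\F_q$, the M\"obius function of the lattice of subalgebras is at most
$C_Nq^{2d-1}$ in absolute value, where $d\ge1$ is the dimension of its variety
of subalgebras. The same holds for the linear subspaces on a variety cut out by
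a bounded number of forms of bounded degree in $N$ variables.
\end{example}

Because Theorem \ref{A} bounds the sum over all intervals, it also applies to
subposets that are not defined algebraically. Recall that a subset $P$ of a
poset is \emph{convex} if $u,x\in P$ implies $[u,x]\subseteq P$.

\begin{Cor}
With $L$ and $C$ as in Theorem \ref{A}, the order complex of any convex subset
$P$ of $L(\F_Q)$ has Euler characteristic at most $C\,Q^{2d-1}$ in absolute
value.
\end{Cor}

\begin{proof}
Group the chains of $P$ according to their least and greatest elements. By
\eqref{hall} and convexity, the Euler characteristic is the sum of
$\mu_Q(u,x)$ over all $u\le x$ in $P$.
\end{proof}

Finally we return to inclusion--exclusion. We write $1_E$ for the indicator
function of a set $E$.

\begin{Cor}
Let $\mathcal X$ be a closed family of linear subspaces of dimension $d\ge1$
that is closed under intersection, as in Example (i) of Section 2. There is a
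constant $C$ such that for every $Q$ and every arrangement
$\mathcal A\subseteq\mathcal X(\F_Q)$ there are integers $m_u$ with
$$
1_{\bigcup\mathcal A}=\sum_{u\in\mathcal X(\F_Q)}m_u\,1_u,
\qquad\sum_u|m_u|\le C\,Q^{2d-1}.
$$
Here $d$ is the dimension of the variety $\mathcal X$.
\end{Cor}

\begin{proof}
Let $J$ be the order ideal of $\mathcal X(\F_Q)$ generated by $\mathcal A$. Put
$m_u=\sum_{x\in J,\,x\ge u}\mu_Q(u,x)$, which is zero unless $u\in J$. The bound
follows from Theorem \ref{A}. Both sides of the identity vanish outside the
union. If a vector lies in the union, then the members of $J$ that contain it
have a least element $u_0$. The value of the right hand side at that vector is
$\sum_{x\in J}\sum_{u_0\le u\le x}\mu_Q(u,x)=1$.
\end{proof}

This may be compared with the lower bound of exponent $2-\varepsilon$ in
\cite{GM}.

\begin{remark}
We end with the limits of the method. It bounds Frobenius eigenvalues, and gives
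no bound for the Betti numbers of the finite lattices $L(\F_Q)$. Projectivity
and the closedness of the order are used to define the complexes $\CC$, and we do
not know whether Theorem \ref{A} holds for orders that are only constructible.
For an arbitrary finite lattice one would replace dimensions by logarithms of
cardinalities. Weisner's theorem and the count leading to \eqref{step} then have
direct analogues. Fact (D2) has none, since a nonempty fibre of a map of finite
sets can be much smaller than the average fibre, and we have found no substitute
for Lemma \ref{pivot}.
\end{remark}

\end{document}
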